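\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bfm}{\mathbf m}

\title[Uniqueness for the conservative Brownian excursion]{Pathwise uniqueness for the conservative evolution of the Brownian excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fourth-order stochastic partial differential equation with reflection, introduced by Zambotti, which preserves the law of the Brownian excursion with prescribed area. Only weak existence was known. We prove pathwise uniqueness, with no additional assumption on the solutions, as a consequence of an exact energy identity for the difference of two solutions. We construct a strong solution starting from any positive measure, and we show that solutions with the same area and the same noise approach each other exponentially fast. Finally, we prove that the reflection measure has infinite mass and we compute its rate of divergence at the boundary.
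\\ \\
\textit{Mathematics Subject Classification: 60H15, 60J65, 35K86, 37L40}
\\ \\
\noindent\textit{Keywords: Brownian excursion; Stochastic partial differential equations with reflection; Cahn--Hilliard equation; pathwise uniqueness}
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the well-posedness of the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\displaystyle \frac{\partial u}{\partial t}=-\frac{\partial^2}{\partial\theta^2}\left(\frac{\partial^2u}{\partial\theta^2}+\eta\right)+\sqrt2\,\frac{\partial}{\partial\theta}\dot W,\\[3mm]
\displaystyle u(t,0)=u(t,1)=\frac{\partial^3u}{\partial\theta^3}(t,0)=\frac{\partial^3u}{\partial\theta^3}(t,1)=0,\qquad u(0,\cdot)=x,\\[3mm]
\displaystyle u\ge0,\qquad \eta\ge0,\qquad \int u\,d\eta=0.
\end{array}\right.
\end{equation}
Here $\dot W$ is a space-time white noise on $[0,\infty)\times[0,1]$, the function $u$ is continuous, and the measure $\eta$ keeps $u$ above zero. The area $c=\int_0^1u(t,\theta)\,d\theta$ does not depend on $t$.

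Equation \eqref{eq} was introduced by Zambotti \cite{z}. He constructed the law $\nu_c$ of the Brownian excursion conditioned to have area $c$, and proved that the Markov process given by a natural Dirichlet form on $L^2(\nu_c)$ is a weak solution. In \cite[\S2.6]{z} he conjectured that solutions are pathwise unique and that $\eta$ has infinite mass. To our knowledge both questions have remained open. We answer both affirmatively, and we also prove strong existence.

For the second-order equation with reflection, Nualart and Pardoux \cite{nupa} obtained uniqueness by comparison arguments, which are not available for \eqref{eq}. For the fourth-order equation with Neumann conditions on $u$, which describes the fluctuations of a conservative interface on a wall \cite{f}, strong well-posedness is due to Debussche and Zambotti \cite{deza}; see \cite{go,dego} for extensions to singular drifts. In those works the reflection measure is finite up to the boundary of $[0,1]$, and this allows one to differentiate the $H^{-1}$ distance between two solutions.

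In \eqref{eq} the interface is pinned to the wall at its endpoints, and $\eta$ accumulates there. As observed in \cite{z}, a cutoff in space destroys the conservation of the area, on which the $H^{-1}$ computation relies. Our approach is to cut off in the values of the primitive $\int_0^\theta u$ instead. The resulting test functions are derivatives and automatically have zero average. The proof of uniqueness is deterministic: the only property of the noise that it uses is the modulus of continuity of the solution of the linear equation at the endpoints.

\section{The main results}

\subsection{Notation}
We fix $c>0$ and $T>0$. The scalar product and norm of $L^2(0,1)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For functions of $(t,\theta)$, a prime is a derivative in $\theta$, and $u_t=u(t,\cdot)$. Let $H$ be the dual of $H^1(0,1)$ with the Hilbert norm of \cite{z}, so that
\[
\|h\|_H=\Big\|\int_0^\cdot h\Big\|\qquad\text{if }\langle h,1\rangle=0.
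\]
Let $H_c=\{x\in H:\langle x,1\rangle=c\}$, and let $K_c\subset H_c$ be the set of positive measures on $[0,1]$ with mass $c$. This set has diameter $c$ and is the support of $\nu_c$ in $H$ \cite[\S2.5]{z}. We denote by $(\bbP_x)_{x\in K_c}$ the $\nu_c$-reversible Markov family associated with the Dirichlet form $\int\|\nabla\varphi\|_H^2\,d\nu_c$, where the gradient is taken in $H_c$, and by $(P_t)$ its semigroup \cite[Proposition 7.1]{z}. References to \cite{z} and \cite{asz} follow the numbering of the arXiv versions. Finally,
\[
\lambda:=\inf\big\{\|f''\|^2:\ f\in H^2_0(0,1),\ \|f\|=1\big\}
\]
is the first eigenvalue of the clamped beam: $\lambda^{1/4}\approx4.730$ is the first positive root of $\cos k\cosh k=1$.

\subsection{Solutions of \eqref{eq}}
Let $W$ be a Brownian sheet. If $h'(1)=0$, then $\int_s^t\int_0^1h'\,dW=-\langle W_t-W_s,h''\rangle$. The following definition therefore makes sense for each realization of $W$.

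\begin{definition}\label{sol}
Let $x\in K_c$. A pair $(u,\eta)$ is a solution of \eqref{eq} if
\begin{enumerate}
\item $u\in C((0,T]\times[0,1])\cap C([0,T];H)$, $u_0=x$, $u\ge0$, and $u_t(0)=u_t(1)=0$ for $t>0$;
\item $\eta$ is a positive measure on $(0,T]\times(0,1)$, finite on compact sets, and $\int u\,d\eta=0$;
\item for all $h$ with $h'\in C_c^\infty(0,1)$ and all $0<s\le t\le T$,
\begin{equation}\label{weak}
\langle u_t-u_s,h\rangle=-\int_s^t\langle u_r,h''''\rangle\,dr-\int_{(s,t]\times(0,1)}h''\,d\eta+\sqrt2\,\langle W_t-W_s,h''\rangle.
\end{equation}
\end{enumerate}
A strong solution is a random pair which is a.s.\ a solution and is adapted to the completed filtration of $W$.
\end{definition}

A weak solution in the sense of \cite[Definition 2.2]{z} is a.s.\ a solution in this sense. Conversely, Lemma \ref{conc} shows that \eqref{weak} extends to the larger class of test functions used in \cite{z}. Taking $h=1$ gives $\langle u_t,1\rangle=c$.

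\subsection{Uniqueness and strong existence}

\begin{theorem}\label{uniq}
For almost every realization of $W$ the following holds. Let $(u,\eta)$ and $(\tilde u,\tilde\eta)$ be any two solutions of \eqref{eq}, with initial conditions $x,\tilde x\in K_c$. Then $v:=u-\tilde u$ belongs to $L^2(0,T;H^1_0(0,1))$, and for all $0\le s\le t\le T$
\begin{equation}\label{energy}
\|v_t\|_H^2+2\int_s^t\|v_r'\|^2\,dr+2\int_{(s,t]\times(0,1)}(\tilde u\,d\eta+u\,d\tilde\eta)=\|v_s\|_H^2.
\end{equation}
In particular
\begin{equation}\label{contr}
\|u_t-\tilde u_t\|_H\le e^{-\lambda t}\,\|x-\tilde x\|_H,
\end{equation}
and $x=\tilde x$ implies $(u,\eta)=(\tilde u,\tilde\eta)$.
\end{theorem}

The exceptional set depends neither on the initial conditions nor on the solutions, and no adaptedness is required.

\begin{theorem}\label{exist}
For every $x\in K_c$, equation \eqref{eq} has a strong solution, and the law of $u$ is $\bbP_x$. The measure $\nu_c$ is the only invariant probability measure on $K_c$, and for all Lipschitz $\varphi:K_c\to\R$
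\[
|P_t\varphi(x)-\nu_c(\varphi)|\le c\,e^{-\lambda t}\,[\varphi]_{\rm Lip},\qquad x\in K_c,\ t\ge0.
\]
\end{theorem}

\subsection{The reflection measure}

\begin{theorem}\label{mass}
Let $(u,\eta)$ be the strong solution starting from $x\in K_c$. For all $0<s<t\le T$,
\begin{equation}\label{rate}
\lim_{\gep\to0}\sqrt\gep\ \eta\big((s,t]\times[\gep,1/2]\big)=\sqrt{\frac2\pi}\,(t-s)\qquad\text{in probability}.
\end{equation}
Almost surely, for all $0<s<t\le T$ and $a\in\R$,
\[
\int_{(s,t]\times(0,1)}\big(\theta(1-\theta)\big)^a\,d\eta<\infty\quad\Longleftrightarrow\quad a>\frac12.
\]
\end{theorem}

An analogue of \eqref{rate} for the second-order equation was proved in \cite{za4}. In Section \ref{meander} we extend Theorem \ref{uniq} to the equation associated with the Brownian meander.

\subsection{Remarks on the proof of uniqueness}
Let $V=\int_0^\cdot v$. A cutoff at distance $\gep$ from the boundary produces the error $\gep^{-1}\int_{\{\theta\sim\gep\}}V\,d(\eta-\tilde\eta)$. Brownian scaling suggests that $V$ is of order $\gep^{3/2}$, and by \eqref{rate} $\eta$ is of order $\gep^{-1/2}$. So even for well-behaved solutions this error has no evident reason to vanish. Moreover, Definition \ref{sol} gives no rate of decay of $u$ at the boundary.

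We proceed in two steps. In Section \ref{apriori} we show that every solution obeys the Brownian scaling in an integrated sense, up to logarithms. This rests on the positivity of the primitive of $u$. The computation behind it is the one by which $-d^4/d\theta^4$ is $L^p$-dissipative on non-negative functions for $2\le p\le3$; see Langer and Maz'ya \cite{lama}. In Section \ref{proofuniq} we compare two solutions by means of a slowly varying weight which depends on both primitives. The zeros of $V$ are handled by an inequality in the spirit of those of Bernis \cite{bernis}.

\section{The linear equation}\label{linear}

Let $\Lambda=d^4/d\theta^4$ be the self-adjoint operator associated with the form $\|f''\|^2$ on $H^2_0(0,1)$. Let $(e_k)$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_k$. We set
\[
Z^k_t:=\sqrt2\int_0^t\!\int_0^1e^{-\lambda_k(t-r)}e_k(\theta)\,W(dr,d\theta),\qquad z_t(\theta):=\sum_kZ_t^k\,e_k'(\theta).
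\]

\begin{lemma}\label{lin}
The field $z$ has a continuous version. Almost surely it satisfies \eqref{weak} with $\eta=0$, $\langle z_t,1\rangle=0$ for all $t$, and for some $L<\infty$
\begin{equation}\label{mod}
|z_t(\theta)|\le L\sqrt{d\log(e/d)},\qquad d=\theta\wedge(1-\theta),\quad(t,\theta)\in[0,T]\times[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The $Z^k$ are independent, with $\E(Z^k_t)^2\le1/\lambda_k$ and $\E(Z^k_t-Z^k_s)^2\le2|t-s|$. The functions $e_k''/\sqrt{\lambda_k}$ are orthonormal, so Bessel's inequality gives $\sum_k(e_k'(\theta)-e_k'(\sigma))^2/\lambda_k\le|\theta-\sigma|$. Since $e_k=e_k'=0$ at $0$ and $1$, the series converges in $L^2(\Omega)$, $z$ vanishes at the endpoints and has zero average, and for all $m\ge2$ and smooth $h$
\begin{equation}\label{two}
\begin{split}
\|z_t(\theta)-z_t(\sigma)\|_{L^m(\Omega)}&\le C_m|\theta-\sigma|^{1/2},\\
\|\langle z_t-z_s,h\rangle\|_{L^m(\Omega)}&\le C_m|t-s|^{1/2}\|h'\|.
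\end{split}
\end{equation}
For $|t-s|\le1$ let $r=|t-s|^{1/4}$. Choose $h\ge0$ with integral $1$, supported within distance $r$ of $\theta$, and with $\|h'\|\le Cr^{-3/2}$. Then \eqref{two} yields
\begin{equation}\label{kolm}
\|z_t(\theta)-z_s(\sigma)\|_{L^m(\Omega)}\le C_m\,\varrho,\qquad\varrho:=|t-s|^{1/8}+|\theta-\sigma|^{1/2}.
\end{equation}
By Dudley's theorem \cite{dudley}, $z$ has a version with modulus of continuity $\varrho\sqrt{\log(1/\varrho)}$ for small $\varrho$. This implies \eqref{mod}. Finally, $Z=\int_0^\cdot z$ solves $dZ=-\Lambda Z\,dt+\sqrt2\,dW$. Testing with $h'$ gives \eqref{weak}, first for a countable dense family of $h$ and then for all $h$.
\end{proof}

\section{A deterministic obstacle problem}

As in \cite{nupa}, we remove the noise by subtracting $z$. Let $O:=(0,T]\times(0,1)$. A measure on $O$ is called \emph{admissible} if it has finite total variation on $(0,T]\times J$ for all compact $J\subset(0,1)$. For $X\in C([0,T];C^1([0,1];\R^n))$ and an admissible $\R^n$-valued measure $\bfm$, we write
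\begin{equation}\label{pde}
\partial_tX=-(X'''+\bfm)'
\end{equation}
if, for all $f\in C^\infty_c(0,1)$ and $0\le s\le t\le T$,
\[
\langle X_t-X_s,f\rangle=\int_s^t\langle X_r',f'''\rangle\,dr+\int_{(s,t]\times(0,1)}f'\,d\bfm.
\]
Until the end of Section \ref{proofuniq}, $z$ is any continuous function satisfying \eqref{mod}.

\begin{definition}
A pair $(w,\eta)$ solves the obstacle problem if $w\in C([0,T]\times[0,1])$, $w_t(0)=w_t(1)=0$, $\langle w_t,1\rangle=c$, $u:=w+z\ge0$, $\eta$ is a positive admissible measure with $\int u\,d\eta=0$, and $(\int_0^\cdot w,\eta)$ satisfies \eqref{pde}.
\end{definition}

The problem is invariant under the reflection $\theta\mapsto1-\theta$ of $z$, $w$ and $\eta$.

\begin{prop}\label{det}
Let $(w,\eta)$ and $(\tilde w,\tilde\eta)$ solve the obstacle problem. Set $v=w-\tilde w$, $V=\int_0^\cdot v$ and
\[
d\Delta:=(v')^2\,dt\,d\theta+\tilde u\,d\eta+u\,d\tilde\eta.
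\]
Then $\|V_T\|^2+2\Delta(O)=\|V_0\|^2$.
\end{prop}

The measure $\Delta$ is well defined by the following chain rule, whose proof is postponed to Section \ref{proofchain}.

\begin{lemma}\label{chain}
Let $(X,\bfm)$ satisfy \eqref{pde}. Then $X''\in L^2((0,T)\times J)$ for all compact $J\subset(0,1)$. Let $F:(0,1)\times\R^n\to\R$ be smooth, with $F(\theta,\cdot)=0$ for $\theta$ outside a compact set, and let $g:=[\nabla_XF(\theta,X)]'$. Then
\begin{equation}\label{cr}
\left[\int_0^1F(\theta,X_t(\theta))\,d\theta\right]_{t=0}^{t=T}=\int_Og\cdot d\bfm-\int_Og'\cdot X''\,dt\,d\theta.
\end{equation}
\end{lemma}

Of course, only the values of $F$ near the graph of $X$ matter in \eqref{cr}.

\begin{proof}[Proof of Theorem \ref{uniq}]
Fix a realization for which Lemma \ref{lin} holds. For $s>0$, the pairs $(u-z,\eta)$ and $(\tilde u-z,\tilde\eta)$ solve the obstacle problem on $[s,t]$, by \eqref{weak} with $h'=f$. Proposition \ref{det} gives \eqref{energy} for $s>0$, and the case $s=0$ follows by continuity in $H$. For a.e.\ $r$ we have $v_r\in H^1_0$, hence $V_r\in H^2_0$ and $\|v_r'\|^2\ge\lambda\|v_r\|_H^2$. This proves \eqref{contr}.

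If $x=\tilde x$ then $u=\tilde u$, and we conclude as in \cite{deza}. By \eqref{weak}, $\eta-\tilde\eta=\beta(dt)\,d\theta$ for a signed measure $\beta$ on each interval $(s,T]$, $s>0$. By the contact condition, $u=0$ a.e.\ for $|\beta|(dt)\,d\theta$. Since $\langle u_t,1\rangle=c>0$, we get $\beta=0$.
\end{proof}

\section{A priori estimates at the boundary}\label{apriori}

In this section and the next, constants $C$ may depend on $T$, $z$ and the solutions, but not on the parameters $\gep,y,j,N,\gamma$. We omit $dt\,d\theta$ when there is no ambiguity.

Let $b(\theta):=2L\sqrt{\theta\log(e^2/\theta)}$, with $L>0$ as in \eqref{mod}. Then $b$ is concave, $|b''|\le Cb/\theta^2$ and $|z|\le b/2$. To a solution $(w,\eta)$ of the obstacle problem we associate
\[
q:=w+b,\qquad p(t,\theta):=\int_0^\theta q_t,\qquad\zeta:=\eta+|b''|\,dt\,d\theta.
\]
The pair $(p,\zeta)$ satisfies \eqref{pde}, and
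\begin{equation}\label{basic}
q\ge u+\frac b2,\qquad C^{-1}\theta^{3/2}\le p\le C\theta,\qquad q\le\frac32\,b\ \text{ on the support of }\eta.
\end{equation}
For $\gep\in(0,1/4]$ let $O_\gep:=(0,T]\times[\gep,1/2]$. We fix smooth functions $\xi_\gep:[0,1]\to[0,1]$, equal to $1$ on $[\gep,1/2]$ and supported in $[\gep/2,3/4]$. We take them independent of $\gep$ on $[1/2,1]$, and non-decreasing with $|\xi_\gep^{(k)}|\le C\gep^{-k}$, $k\le3$, on $[\gep/2,\gep]$.

\begin{prop}\label{ap}
For all $\gep\in(0,1/4]$,
\[
\int_{O_\gep}\left((q')^2+\frac{q^4}{p^2}+\frac{p^2}{\theta^4}\right)+\int_{O_\gep}q\,d\zeta\le C\log^2\frac1\gep.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the mass of $\zeta$.} For $j\ge2$ let
\[
I_j:=[2^{-j},2^{1-j}],\qquad a_j:=2^{3j/2}\int_0^Tp(t,2^{2-j})\,dt.
\]
By \eqref{basic}, $C^{-1}\le a_j\le C2^{j/2}$. By \eqref{pde}, the distribution $\zeta((0,T]\times d\theta)+(\int_0^Tq_t\,dt)''$ on $(0,1)$ has derivative $p_0-p_T$, so it is a bounded function. We test it with $\psi(2^j\theta)$, where $\psi\ge0$ is smooth, equal to $1$ on $[1,2]$ and supported in $[1/2,3]$. Since $q\ge0$, we find
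\begin{equation}\label{zmass}
\zeta((0,T]\times I_j)\le C2^{-j}+C2^{2j}\int_0^Tp(t,2^{2-j})\,dt\le C2^{j/2}a_j\le C2^j.
\end{equation}
On $I_j$ we have $b\le C\sqrt j\,2^{-j/2}$ and $|b''|\le C\sqrt j\,2^{3j/2}$. As $q\,d\zeta\le\frac32b\,d\eta+q|b''|\,dt\,d\theta$, it follows that
\begin{equation}\label{qzeta}
\int_{(0,T]\times I_j}q\,d\zeta\le C\sqrt j\,a_j.
\end{equation}

\emph{Step 2: a nonlinear energy.} For $y\in(0,1)$, define $\Phi$ on $(-y,\infty)$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(r)=r/(r+y)$. Below, $\Phi$ and its derivatives are evaluated at $p$. Set
\[
e_y:=\Phi''(q')^2-\frac13\Phi''''q^4=\frac{p\,(q')^2}{p+y}+\frac{2y\,q^4}{3(p+y)^3}\ge0,\qquad\cD(y):=\int_0^T\!\!\int_0^{1/2}e_y.
\]
We apply Lemma \ref{chain} to $\xi\Phi(p)$, with $\xi=\xi_\gep$ and $\gep=2^{1-j}$. Here $g=\xi'\Phi'+\xi\Phi''q$ and $g'=\xi''\Phi'+2\xi'\Phi''q+\xi\Phi'''q^2+\xi\Phi''q'$. Integrating by parts the first three terms of $g'q'$, we obtain
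\begin{align*}
\left[\int_0^1\xi\Phi\right]_0^T+\int_O\xi\,e_y={}&\int_O(\xi\Phi''q+\xi'\Phi')\,d\zeta\\
&+\int_O\left(\frac43\,\xi'\Phi'''q^3+2\xi''\Phi''q^2+\xi'''\Phi'q\right).
\end{align*}
We have $0\le\Phi\le p^2$, $0\le\Phi'\le p$, $0\le\Phi''\le1$ and $0\le\Phi'''\le1/p$. Hence the bracket, and the contribution of $\{\theta\ge1/2\}$ to the right-hand side, are bounded uniformly in $y$ and $\gep$.

Let $\omega_\gep:=\sup\{q(t,\theta):t\le T,\ \theta\le\gep\}$, which tends to $0$ by continuity and the Dirichlet condition. On $I_j=[\gep/2,\gep]$ we have $\Phi'\le\gep^2\omega_\gep^2/y$, $\Phi''\le\gep\omega_\gep/y$ and $\Phi'''\le1/y$. By \eqref{zmass}, the terms containing derivatives of $\xi$ contribute on $I_j$ at most $C(\omega_\gep^2+\omega_\gep^3)/y$. We let $\gep\to0$ with $y$ fixed. Using $\Phi''\le C\min(1,\theta/y)$ and \eqref{qzeta}, we get
\begin{equation}\label{Dup}
\cD(y)\le C+C\sum_{j\ge2}\min\Big(1,\frac{2^{-j}}y\Big)\sqrt j\,a_j<\infty.
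\end{equation}

\emph{Step 3: coercivity.} Fix $t$ such that $q_t\in H^1_{\rm loc}(0,1)$ and $\int_0^{1/2}e_y<\infty$. Let $J:=\int_0^{1/2}q^4(p+y)^{-2}<\infty$. We integrate over $(0,1/2)$ the identity
\[
\left(\frac{p\,q^3}{(p+y)^2}\right)'=\frac{2y\,q^4}{(p+y)^3}-\frac{q^4}{(p+y)^2}+\frac{3p\,q^2q'}{(p+y)^2}.
\]
The integral of the left-hand side is non-negative, so by Young's inequality
\[
J\le\int_0^{1/2}\frac{2y\,q^4}{(p+y)^3}+\frac J2+\frac92\int_0^{1/2}\frac{p\,(q')^2}{p+y},\qquad\text{whence}\quad J\le9\int_0^{1/2}e_y.
\]
The function $f:=\sqrt{p+y}-\sqrt y$ vanishes at $0$ and satisfies $16\int_0^{1/2}(f')^4=J$. Hardy's inequality gives $\int_0^{1/2}f^4\theta^{-4}\le CJ$. Since $p\le2f^2+y$, we have $\int_\gep^{1/2}p^2\theta^{-4}\le C(J+y^2\gep^{-3})$. Now take $y=\gep^{3/2}$, so that $p+y\le Cp$ on $O_\gep$. Integrating in $t$,
\begin{equation}\label{Dlow}
\int_{O_\gep}\left((q')^2+\frac{q^4}{p^2}+\frac{p^2}{\theta^4}\right)\le C\big(1+\cD(\gep^{3/2})\big).
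\end{equation}

\emph{Step 4: iteration.} Let $M_N:=\sum_{j=2}^Na_j^2$. Since $p$ increases in $\theta$, for $j\ge4$ we have $a_j^2\le C\int_0^T\int_{I_{j-2}}p^2\theta^{-4}$. Thus \eqref{Dlow} gives
\begin{equation}\label{MN}
M_N\le C\big(1+\cD(2^{-3N/2})\big),\qquad N\ge2.
\end{equation}
Suppose that for some $A\ge1$ and $\kappa\in[0,1]$
\begin{equation}\label{ind}
M_N\le A\,N^2\,2^{\kappa N}\qquad\text{for all }N\ge2.
\end{equation}
By \eqref{Dup} and the Cauchy--Schwarz inequality, for all real $n\ge2$
\begin{equation}\label{Dn}
\cD(2^{-n})\le C+Cn\sqrt{M_{\lfloor n\rfloor}}+C\sum_{j>n}2^{n-j}\sqrt{jM_j}\le C\sqrt A\,n^2\,2^{\kappa n/2}.
\end{equation}
Then \eqref{MN} yields $M_N\le C_*\sqrt A\,N^22^{3\kappa N/4}$, with $C_*$ independent of $A$ and $\kappa$. Since $a_j\le C2^{j/2}$, \eqref{ind} holds with $\kappa=1$ and some $A\ge C_*^2$. By induction it holds with the same $A$ for $\kappa=(3/4)^k$ and every $k$, hence for $\kappa=0$.

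Now \eqref{Dn} gives $\cD(2^{-n})\le Cn^2$, and we also have $\sum_{j\le N}\sqrt j\,a_j\le CN^2$. We conclude by \eqref{Dlow} and \eqref{qzeta}.
\end{proof}

Consider now a second solution $(\tilde w,\tilde\eta)$, with associated $\tilde q,\tilde p,\tilde\zeta$. We set $S:=p+\tilde p$ and define on $(0,T]\times(0,1/2]$ the measure
\[
d\Gamma:=\left((q')^2+(\tilde q')^2+\frac{(S')^4}{S^2}\right)dt\,d\theta+S'\,d(\zeta+\tilde\zeta).
\]

\begin{lemma}\label{Gam}
For all $\gamma\in(0,1]$ we have $\int\theta^\gamma\,d\Gamma\le C\gamma^{-2}$.
\end{lemma}

\begin{proof}
Since $\int\theta^\gamma d\Gamma=\int_0^{1/2}\gamma\gep^{\gamma-1}\Gamma(\theta\ge\gep)\,d\gep$, it suffices to show $\Gamma(O_\gep)\le C\log^2(1/\gep)$. By Proposition \ref{ap}, only the cross terms $\tilde q\,d\zeta+q\,d\tilde\zeta$ remain to be estimated. We apply Lemma \ref{chain} to $\xi p\tilde p$, with $\xi=\xi_\gep$. On $[0,1/2]$ we have $(\xi p)'\ge\xi q$ and $(\xi\tilde p)'\ge\xi\tilde q$, and the contribution of $\{\theta\ge1/2\}$ is bounded. Therefore
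\[
\int_{O_\gep}(\tilde q\,d\zeta+q\,d\tilde\zeta)\le C+\int_{O_{\gep/2}}\big(|(\xi\tilde p)''q'|+|(\xi p)''\tilde q'|\big).
\]
Moreover $|(\xi p)''|\le C(p/\theta^2+q/\theta+|q'|)$ and $q^2/\theta^2\le q^4/p^2+p^2/\theta^4$, and likewise for $\tilde p$. The claim follows from Proposition \ref{ap}.
\end{proof}

\section{The energy identity}\label{proofuniq}

We have $V=p-\tilde p$ and $v=q-\tilde q$, so that $|V|\le S$ and $|v|\le S'$. In the next lemma it is essential that the constant is of order $\delta^{-1}$ and not $\delta^{-2}$.

\begin{lemma}\label{hardy}
Let $S,V\in C^1([0,1/4])$, with $S(0)=0$ and $S'>0$ on $(0,1/4]$. Suppose that $v:=V'$ belongs to $H^1_{\rm loc}((0,1/4])$ and $|v|\le S'$. Let $\gamma\in(0,1/2]$ be such that $\int_0^{1/4}S^{\gamma-2}(S')^4<\infty$. Then, with a universal constant $C$,
\[
\int_0^{1/4}\frac{S^\gamma v^4}{V^2+\delta^2S^2}\le\frac C\delta\int_0^{1/4}S^\gamma(v')^2,\qquad\delta>0.
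\]
\end{lemma}

\begin{proof}
We may assume that $A:=\int S^\gamma(v')^2$ is finite. Let $G:=S^{\gamma-1}|v|^3$ and $B:=\int G\,S'/S$, which is finite by assumption. Since $\int S'/S=\infty$, there is a sequence $\theta_n\downarrow0$ with $G(\theta_n)\to0$. As $v^4\le S'|v|^3$, we have $\int S^{\gamma-1}v^2|v'|\le\sqrt{AB}$. Integrating
\[
G'=-(1-\gamma)\,G\,S'/S+3S^{\gamma-1}v|v|v'
\]
from $\theta_n$ to $1/4$, we find $G(1/4)+B/2\le3\sqrt{AB}$. Hence $G(1/4)$, $B$ and $\sqrt{AB}$ are all at most $36A$.

Now let $\sigma:=V/S$ and $\alpha:=\delta^{-1}\arctan(\sigma/\delta)$. Since $\sigma'=(v-\sigma S')/S$,
\begin{align*}
\frac{S^\gamma v^4}{V^2+\delta^2S^2}={}&\big(S^{\gamma-1}v^3\alpha\big)'-3S^{\gamma-1}v^2v'\alpha\\
&+S^{\gamma-2}S'v^3\left(\frac\sigma{\sigma^2+\delta^2}+(1-\gamma)\alpha\right).
\end{align*}
Both $|\alpha|$ and $|\sigma|/(\sigma^2+\delta^2)$ are at most $2/\delta$. Integrating again from $\theta_n$ to $1/4$ gives the bound $C\delta^{-1}(G(1/4)+\sqrt{AB}+B)$.
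\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
\emph{Step 1: the functional.} Choose $r_0>0$ such that $S\ge r_0$ for $\theta\ge1/4$. Let $\ell$ be smooth and non-decreasing on $(0,\infty)$, with $\ell(r)=\log(r/r_0)$ for $r\le r_0/2$ and $\ell(r)=0$ for $r\ge r_0$. For $\gamma\in(0,1/2]$ we set
\[
\delta:=\gamma^{3/2},\qquad X:=(V,\delta S),\qquad\bfm:=\big(\eta-\tilde\eta,\ \delta(\zeta+\tilde\zeta)\big),
\]
so that $(X,\bfm)$ satisfies \eqref{pde}. On $\R^2\setminus\{0\}$ we define
\[
\chi(X):=\exp\big(\gamma\,\ell(|X|/\delta)\big),\qquad F(X):=\frac12X_1^2\,\chi(X).
\]
From now on these functions are evaluated at $X(t,\theta)$. We have $S\le|X|/\delta\le2S/\delta$, and $\gamma\log(1/\delta)$ is bounded. Therefore
\begin{equation}\label{chi}
C^{-1}S^\gamma\le\chi\le CS^\gamma\le C\theta^\gamma,\qquad\chi\le1,\qquad\lim_{\gamma\to0}\chi=1\ \text{ on }O.
\end{equation}
For $k=1,2,3$ we have $|\nabla^k\chi|\le C\gamma\chi|X|^{-k}$. Hence
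\begin{equation}\label{hess}
\nabla^2F=\begin{pmatrix}\chi&0\\0&0\end{pmatrix}+E,\qquad|E|\le C\gamma\chi,\qquad|\nabla^3F|\le\frac{C\gamma\chi}{|X|}.
\end{equation}
For $\theta\ge1/4$ we have $\chi=1$, $E=0$ and $\nabla^3F=0$.

\emph{Step 2: the chain rule.} Fix a smooth $\xi:[0,1]\to[0,1]$ with $\xi=1$ on $[0,1/3]$ and $\xi(\theta)+\xi(1-\theta)=1$. We claim that \eqref{cr} holds for $\xi(\theta)F(X)$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $F_\gep(X):=F(X)\vartheta(X_2/(\delta\gep))$. Since $S\le C\theta$, Lemma \ref{chain} applies to $\xi F_\gep$. For fixed $\gamma$ we have $|\nabla^kF_\gep|\le C_\gamma S^{2+\gamma-k}$ for $k\le3$, uniformly in $\gep$. So on $\{\theta\le1/4\}$ all terms on the right-hand side of \eqref{cr} are dominated by $C_\gamma\theta^\gamma\,d\Gamma$. The claim follows from Lemma \ref{Gam} as $\gep\to0$.

By the contact conditions, $v\,d(\eta-\tilde\eta)=-\tilde u\,d\eta-u\,d\tilde\eta$. Using \eqref{hess}, we obtain
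\begin{equation}\label{main}
\left[\frac12\int_0^1\xi\chi V^2\right]_0^T+\int_O\xi\chi\,d\Delta=\mathcal C+\mathcal R,
\end{equation}
where, with $O':=(0,T]\times(0,1/4]$,
\begin{align*}
\mathcal C&:=\int_O\xi'V\,d(\eta-\tilde\eta)-\int_O(\xi''V+2\xi'v)\,v',\\
\mathcal R&:=\int_{O'}EX'\cdot d\bfm-\int_{O'}EX''\cdot X''-\int_{O'}\nabla^3F(X',X',X'').
\end{align*}
Note that $\mathcal C$ is finite and does not depend on $\gamma$.

\emph{Step 3: the remainder.} Let $\cA:=\int_{O'}\chi\,d\Delta$. It is finite by \eqref{chi} and Lemma \ref{Gam}, since $\Delta\le2\Gamma$. We have $|X'|\le|v|+\delta S'\le2S'$ and
\[
\bfm=(1,\delta)\,\eta+(-1,\delta)\,\tilde\eta+(0,2\delta|b''|)\,dt\,d\theta.
\]
Moreover $|v|=\tilde u$ on the support of $\eta$, and $|v|=u$ on that of $\tilde\eta$. Hence $|X'|\,d|\bfm|\le C(d\Delta+\delta\,d\Gamma)$. By \eqref{chi} and Lemma \ref{Gam},
\[
\int_{O'}\chi|X'|\,d|\bfm|\le C(\cA+\delta\gamma^{-2}),\qquad\int_{O'}\chi|X''|^2\le C(\cA+\delta^2\gamma^{-2}).
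\]
By Lemma \ref{Gam}, the assumptions of Lemma \ref{hardy} hold for a.e.\ $t$. Using \eqref{chi} again,
\[
\int_{O'}\chi\frac{|X'|^4}{|X|^2}\le2\int_{O'}\frac{\chi\,v^4}{V^2+\delta^2S^2}+2\delta^2\int_{O'}\chi\frac{(S')^4}{S^2}\le\frac C\delta\,\cA+C\delta^2\gamma^{-2}.
\]
We insert these bounds into $\mathcal R$, using \eqref{hess} and, for the last term, the Cauchy--Schwarz inequality. Since $\delta=\gamma^{3/2}$,
\[
|\mathcal R|\le C\gamma\,(\cA+\delta\gamma^{-2})+\frac{C\gamma}{\sqrt\delta}\,(\cA+\delta^2\gamma^{-2})\le C\gamma^{1/4}(\cA+1).
\]

\emph{Step 4: conclusion.} We have $\cA\le\int_O\xi\chi\,d\Delta$. For small $\gamma$, \eqref{main} therefore shows that $\int_O\xi\chi\,d\Delta\le C$, and so $\mathcal R\to0$ as $\gamma\to0$. By Fatou's lemma $\int_O\xi\,d\Delta<\infty$, and by dominated convergence
\begin{equation}\label{half}
\left[\frac12\int_0^1\xi V^2\right]_0^T+\int_O\xi\,d\Delta=\mathcal C.
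\end{equation}
The same argument applies to the reflected solutions. Since $V(t,1)=0$, reflection changes $V(t,\theta)$ into $-V(t,1-\theta)$. In the original variable we thus get \eqref{half} with $1-\xi$ in place of $\xi$ and $-\mathcal C$ in place of $\mathcal C$. The sum of the two identities is the assertion.
\end{proof}

\section{Existence of strong solutions}

The construction follows the scheme of \cite{deza,z}: we treat the stationary penalized equation first, and then use absolute continuity. We give the details because we need more general initial conditions and because $\eta$ has infinite mass.

\subsection{The approximating equation}
Let $\mu_c$ be the law of the Brownian bridge conditioned to have area $c$. For $\gep_n,\alpha_n>0$ set
\[
f_n(r):=\frac{(r+\alpha_n)^-}{\gep_n},\qquad\nu^n(dy):=\frac1{\mathcal Z_n}\exp\left(-\frac{\|(y+\alpha_n)^-\|^2}{2\gep_n}\right)\mu_c(dy),
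\]
where $\mathcal Z_n$ is the normalization. The penalized equation is \eqref{eq} with the constraints dropped and $\eta$ replaced by $\eta^n:=f_n(u^n)\,dt\,d\theta$. We use the following known facts.

\begin{enumerate}
\item[(A)] One can choose $\gep_n,\alpha_n\to0$ so that $\nu^n\to\nu_c$ weakly in $C([0,1])$ \cite[(6.1) and Lemma 6.1]{z}.
\item[(B)] The penalized equation is a monotone gradient system in $H_c$ (see \cite[\S5]{z} and \cite{dpz}). For $x\in H_c$ it has a unique solution $u^n(x)\in C([0,T];H)$, which is adapted to $W$, and $\|u_t^n(x)-u_t^n(y)\|_H\le\|x-y\|_H$. It is the $\nu^n$-reversible Markov process associated with the form $\int\|\nabla\varphi\|_H^2\,d\nu^n$.
\item[(C)] The measures $\nu^n$ and $\nu_c$ are log-concave. By \cite[Theorem 1.3]{asz}, the relative entropy of the law of $u^n_t(x)$ with respect to $\nu^n$ is at most $\frac1{2t}\int\|x-y\|_H^2\,\nu^n(dy)$, and $P_t(x,\cdot)\ll\nu_c$ for all $x\in K_c$, $t>0$. By \cite[Theorem 1.5]{asz}, for $x\in K_c$ the finite-dimensional distributions of $u^n(x)$ converge to those of $\bbP_x$.
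\end{enumerate}

Let $\mathcal X:=C([0,T];H)\cap C((0,T]\times[0,1])$, where the second space carries the topology of locally uniform convergence.

\begin{lemma}\label{tight}
For $x\in K_c$, the laws of $u^n(x)$ are tight in $\mathcal X$.
\end{lemma}

\begin{proof}
Let $\bar u^n$ be the stationary solution driven by $W$, with initial condition of law $\nu^n$ independent of $W$. Let $\bar y_n\in C([0,1])$ be the mean of $\nu^n$. We claim that $\bar u^n-\bar y_n$ satisfies \eqref{two} uniformly in $n$.

The density of $\nu^n$ with respect to the Gaussian measure $\mu_c$ is log-concave. By the Brascamp--Lieb inequality \cite[Theorem 5.1]{bl}, the centered absolute moments of order $m\ge1$ of any linear functional under $\nu^n$ are bounded by those under $\mu_c$. This gives the first bound. For the second we use time reversal, as in \cite{lz}. Let $h'\in C_c^\infty(0,1)$, and let $I$ be the sum of the two drift terms in \eqref{weak} for $\bar u^n$. Then $\langle\bar u^n_t-\bar u^n_s,h\rangle-I$ has law $N(0,2(t-s)\|h'\|^2)$. By reversibility, so does $\langle\bar u^n_s-\bar u^n_t,h\rangle-I$. Subtracting gives the bound, which extends to all smooth $h$ by density.

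Thus $\bar u^n-\bar y_n$ satisfies \eqref{kolm} for all $m$, and is tight in $C([0,T]\times[0,1])$ by Kolmogorov's criterion. Together with (A), this shows that $(\bar y_n)$ is relatively compact in $C([0,1])$. Hence $(\bar u^n)$ is tight in $C([0,T]\times[0,1])$, and $\sup_n\int\|y\|_H^2\,d\nu^n<\infty$.

Fix $s>0$. By (C) and the Markov property, the law of $u^n(x)$ on $[s,T]$ has relative entropy at most $C/s$ with respect to that of $\bar u^n$. So for any measurable set $B$ of paths on $[s,T]$,
\[
\bbP(u^n(x)\in B)\le\frac{\log2+C/s}{\log\big(1+1/\bbP(\bar u^n\in B)\big)}.
\]
Therefore $u^n(x)$ is continuous on $[s,T]\times[0,1]$ and tight in $C([s,T]\times[0,1])$.

It remains to consider small times. For $\kappa>0$, the event $\{\|\bar u^n_0-x\|_H<\kappa\}$ is independent of $W$. By (A), and because $x$ is in the support of $\nu_c$, its probability is at least some $\beta_\kappa>0$ for large $n$. On this event $\|u^n_t(x)-x\|_H\le2\kappa+\|\bar u_t^n-\bar u^n_0\|_H$ by (B). Hence
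\[
\bbP\Big(\sup_{t\le\tau}\|u_t^n(x)-x\|_H>3\kappa\Big)\le\beta_\kappa^{-1}\,\bbP\Big(\sup_{t\le\tau}\|\bar u_t^n-\bar u_0^n\|_H>\kappa\Big),
\]
which tends to $0$ as $\tau\to0$, uniformly for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Suppose that, on some probability space and along a subsequence, copies $(u^n,W^n)$ of $(u^n(x),W)$ converge a.s.\ to $(u,W)$ in $\mathcal X\times C([0,T]\times[0,1])$. By (C), $u$ has law $\bbP_x$ and the law of $u_t$ is absolutely continuous with respect to $\nu_c$ for $t>0$. So $u$ satisfies condition (1) of Definition \ref{sol}.

Fix a realization and $t_0>0$. Since $\langle u_{t_0},1\rangle=c>0$, there are a compact neighborhood $I$ of $t_0$ in $(0,T]$ and a compact interval $J\subset(0,1)$ with non-empty interior such that $u>0$ on $I\times J$. Then $\eta^n(I\times J)=0$ for large $n$. Choose $\psi\in C_c^\infty(0,1)$ supported in $J$ with integral $1$. Given $\phi\in C_c^\infty(0,1)$, there is $h$ with $h'\in C_c^\infty(0,1)$ and $h''=\phi-\langle\phi,1\rangle\psi$. For $s,t\in I$ and large $n$,
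\[
\int_{(s,t]\times(0,1)}\phi\,d\eta^n=\int_{(s,t]\times(0,1)}h''\,d\eta^n.
\]
By \eqref{weak} for $u^n$, this converges to a continuous function of $(s,t)$. Hence $\eta^n$ converges vaguely on $O$ to a positive measure $\eta$, which charges no set $\{t\}\times(0,1)$, and \eqref{weak} passes to the limit. On each compact subset of $\{u>0\}$, $\eta^n$ vanishes for large $n$, so $\int u\,d\eta=0$. Thus $(u,\eta)$ is a solution.

Now take any two subsequences $(n_k)$ and $(m_k)$. By Lemma \ref{tight}, Skorohod's theorem and the preceding argument, in every limit in law $(u,\tilde u,W)$ of $(u^{n_k}(x),u^{m_k}(x),W)$ both $u$ and $\tilde u$ come from solutions driven by $W$ and starting from $x$. By Theorem \ref{uniq}, $u=\tilde u$ a.s. By the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{gk}, $u^n(x)$ converges in probability in $\mathcal X$ on the original space. Along a subsequence, $(u^n(x),\eta^n)$ then converges a.s.\ to a solution, which is adapted to $W$.

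Finally, \eqref{contr} gives $|P_t\varphi(x)-P_t\varphi(y)|\le c\,e^{-\lambda t}[\varphi]_{\rm Lip}$ for $x,y\in K_c$. Integrating in $y$ against an invariant measure proves the remaining assertions. \qed

\section{The reflection measure at the boundary}

Fix $0<s<t\le T$, and set $U:=\int_s^tu_r\,dr$ and $\eta_{s,t}(d\theta):=\eta((s,t]\times d\theta)$.

\begin{lemma}\label{conc}
For any solution, $U''+\eta_{s,t}$ is a bounded function on $(0,1)$, and $\int\theta(1-\theta)\,d\eta_{s,t}<\infty$. Moreover \eqref{weak} holds for all $h\in C^4([0,1])$ with $h'=h''=0$ at $0$ and $1$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $U''+\eta_{s,t}=G$ in the sense of distributions, where
\[
G(\theta)=\text{const}+\sqrt2\,(W_t-W_s)(\theta)-\int_0^\theta(\theta-\sigma)(u_t-u_s)(\sigma)\,d\sigma.
\]
So $\hat U(\theta):=U(\theta)-\int_0^\theta(\theta-\sigma)G(\sigma)\,d\sigma$ is concave and continuous on $[0,1]$, with $\hat U''=-\eta_{s,t}$. This gives the integrability. Since $U(0)=U(1)=0$, it also gives
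\[
U(\theta)=\int_0^1(\theta\wedge\sigma-\theta\sigma)\,\big(\eta_{s,t}(d\sigma)-G(\sigma)\,d\sigma\big).
\]
Hence $\langle U,h''''\rangle=\langle G,h''\rangle-\int h''\,d\eta_{s,t}$. As $\langle1,h''\rangle=0$, this is \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Let $R$ be a three-dimensional Bessel process started at $0$. By \cite[Theorem 2.1]{z}, the law under $\nu_c$ of the restriction of the path to $[0,1/3]$ has a bounded density with respect to the Brownian meander of length $1/3$. By Imhof's relation \cite{imhof}, it has a density at most $C/R_{1/3}$ with respect to the law of $R$. Since $\E R_{1/3}^{-2}<\infty$,
\begin{equation}\label{ui}
\sup_{\gep\le1/3}\int\frac{y(\gep)^2}\gep\,\nu_c(dy)<\infty.
\end{equation}
For $k>0$ let $\phi_\gep(y):=(y(\gep)/\sqrt\gep)\wedge k-\E[R_1\wedge k]$. By Blumenthal's zero-one law and scaling, $\E[\Xi\,\phi_\gep(R)]\to0$ as $\gep\to0$ for every integrable functional $\Xi$ of $R$. Hence $\phi_\gep$ tends to $0$ in mean against every probability measure which is absolutely continuous with respect to $\nu_c$. By (C), $P_r\phi_\gep\to0$ pointwise on $K_c$ for $r>0$.

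Thus, under the stationary law $\int\bbP_y\,\nu_c(dy)$, we have $\E[\phi_\gep(u_r)\phi_\gep(u_{r'})]\to0$ for $r\ne r'$, and so $\int_s^t\phi_\gep(u_r)\,dr\to0$ in $L^2$. Letting $k\to\infty$ and using \eqref{ui},
\begin{equation}\label{lln}
\frac{U(\gep)}{\sqrt\gep}\to(t-s)\,\E R_1=\sqrt{\frac8\pi}\,(t-s)\qquad\text{in probability}.
\end{equation}
On $[s,t]$, the law $\bbP_x$ is absolutely continuous with respect to the stationary law, by (C) and the Markov property. So \eqref{lln} holds under $\bbP_x$ as well. It also holds for $\hat U$, since $\hat U(\gep)-U(\gep)=O(\gep^2)$.

By concavity, for every $\beta>1$ and small $\gep$,
\[
\frac{\hat U(\beta\gep)-\hat U(\gep)}{(\beta-1)\gep}\le\hat U'(\gep-)\le\frac{\hat U(\gep)-\hat U(\gep/\beta)}{(1-1/\beta)\gep}.
\]
Letting $\gep\to0$ and then $\beta\to1$, we find $\sqrt\gep\,\hat U'(\gep-)\to\sqrt{2/\pi}\,(t-s)$ in probability. Since $\eta_{s,t}([\gep,1/2])=\hat U'(\gep-)-\hat U'(\frac12+)$, this proves \eqref{rate}.

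On the event $\{\int_{(0,1/2]}\sqrt\theta\,d\eta_{s,t}<\infty\}$, dominated convergence gives $\sqrt\gep\,\eta_{s,t}([\gep,1/2])\to0$. By \eqref{rate} this event is null. Taking rational $s,t$ proves the divergence for $a\le1/2$. If $a>1/2$, then $\theta^a\le C\theta^\gamma q$ with $\gamma=(a-1/2)\wedge1$, by \eqref{basic}. The convergence follows from Lemma \ref{Gam}, applied on $[s,t]$ at both endpoints.
\end{proof}

\section{The Brownian meander}\label{meander}

In \cite[\S9]{z} an analogous equation is proposed for the meander with prescribed area, where the Dirichlet condition at $\theta=1$ is replaced by $u'(t,1)=0$. We consider it with zero flux at both endpoints, and modify Definition \ref{sol} as follows. The condition $u_t(1)=0$ is dropped, $\eta$ is a locally finite measure on $(0,T]\times(0,1]$, and \eqref{weak} is required for all smooth $h$ which are constant near $0$ and satisfy $h'(1)=h'''(1)=0$. Integrals against $\eta$ now include $\theta=1$.

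\begin{prop}
For almost every realization of $W$, any two solutions with initial conditions in $K_c$ satisfy \eqref{energy}. In particular, pathwise uniqueness holds.
\end{prop}

\begin{proof}
Define $z$ as in Section \ref{linear}, using the form $\|f''\|^2$ on the domain $\{f\in H^2:f(0)=f'(0)=f(1)=0\}$. The derivatives $h'$ of our test functions are in the domain of the associated operator. The proof of Lemma \ref{lin} then applies, and gives \eqref{mod} with $d=\theta$.

Extend $z$ and $w=u-z$ evenly to $[0,2]$, and add to $\eta$ its mirror image. If $h'\in C^\infty_c(0,2)$, then $h(\theta)+h(2-\theta)$ is a test function on $[0,1]$. So the extensions solve the obstacle problem in $[0,2]$ on each time interval $[s,t]$ with $s>0$. After rescaling, Proposition \ref{det} gives \eqref{energy}, and we conclude as in the proof of Theorem \ref{uniq}.
\end{proof}

\section{Proof of Lemma \ref{chain}}\label{proofchain}

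Let $J\subset(0,1)$ be a compact interval containing the support of $F$ in the variable $\theta$. Let $\rho_r$ be an even smooth mollifier supported in $[-r,r]$. For small $r$, the function $X^r:=\rho_r*X$ is defined on $[0,T]\times J$. By \eqref{pde} with $f=\rho_r(\theta-\cdot)$, the map $t\mapsto X^r(t,\theta)$ is continuous and of bounded variation, uniformly in $\theta\in J$. Set $g^r:=[\nabla_XF(\theta,X^r)]'$. The usual chain rule and Fubini's theorem give
\begin{equation}\label{crr}
\left[\int_0^1F(\theta,X^r_t)\,d\theta\right]_0^T=\int_O(\rho_r*g^r)\cdot d\bfm-\int_O(g^r)'\cdot(X^r)''.
\end{equation}
As $r\to0$, $X^r\to X$ and $(X^r)'\to X'$ uniformly on $[0,T]\times J$. Hence $\rho_r*g^r\to g$ uniformly, with supports in a fixed compact set of values of $\theta$. The first two terms of \eqref{crr} therefore converge to those of \eqref{cr}.

Take first $F=\frac12\xi(\theta)|X|^2$ with $0\le\xi\in C_c^\infty(0,1)$. The last integral in \eqref{crr} is then
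\[
\int_O\Big(\xi\,|(X^r)''|^2-2\xi''\,|(X^r)'|^2-\xi'''\,X^r\cdot(X^r)'\Big).
\]
It follows that $\int_O\xi|(X^r)''|^2$ is bounded in $r$. Since $\xi$ is arbitrary, $X''\in L^2((0,T)\times J)$ for every compact $J\subset(0,1)$, and $(X^r)''\to X''$ in this space.

For general $F$, the function $(g^r)'$ is the sum of $\nabla_X^2F(\theta,X^r)(X^r)''$ and a continuous function of $(\theta,X^r,(X^r)')$. So $(g^r)'\to g'$ in $L^2$, and \eqref{cr} follows from \eqref{crr}. \qed

\end{document}
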